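\documentclass[10pt]{amsart}

\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Iset}{\mathcal{I}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\nus}{\nu_\diamond}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Stability of synchronous periodic solutions: a short proof]{A short proof of the stability criterion for synchronous slowly oscillating periodic solutions of coupled delay equations}
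\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider identical delay differential equations with linear decay and bounded negative feedback, coupled through the feedback term.
Lipshutz and Lipshutz found that, for large gain, stability of the synchronous slowly oscillating periodic solution is decided by the modulus of an explicit quadratic polynomial on the spectrum of the coupling matrix.
We give a short proof of this criterion under the original hypotheses.
An elementary lower bound on the periodic solution shows that the relevant monodromy operators are close to operators of rank one.
The two zeros of the solution in each period supply the two linear factors of the polynomial, and the trivial Floquet multiplier fixes its normalization.
Neither the limiting shape of the solution nor a limiting variational equation is needed.
The companion results for weakly, near uniformly and doubly nonnegative coupled systems follow from the same estimate.
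\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

When identical oscillators with delayed feedback are linked in a network, one would like to read off from the coupling matrix whether their in-phase oscillation survives small perturbations.
Lipshutz and Lipshutz \cite{LL} obtained such a criterion, valid for large gain $\beta>0$, for the system of delay differential equations (DDEs)
\begin{equation}\label{eq:cdde}
\dot x^j(t)=-\alpha x^j(t)+\beta\sum_{k=1}^nG^{jk}f(x^k(t-1)),\qquad j=1,\dots,n.
\end{equation}
Here $n\ge2$, $\alpha\ge0$, and $G$ is a \textbf{coupling matrix}, that is, a real $n\times n$ matrix in which every row has sum $1$.
The purpose of this paper is to give a simpler proof of their results.

Solutions of \eqref{eq:cdde} with equal components correspond to solutions of the scalar DDE
\begin{equation}\label{eq:dde}
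\dot x(t)=-\alpha x(t)+\beta f(x(t-1)).
\end{equation}
A solution $p:\R\to\R$ of \eqref{eq:dde} is a \textbf{slowly oscillating periodic solution (SOPS)} if, for some $z_0,z_1,z_2$ with $z_1-z_0>1$ and $z_2-z_1>1$, it is positive on $(z_0,z_1)$, negative on $(z_1,z_2)$, and has period $\omega=z_2-z_0$.
The solution ${\bf p}=(p,\dots,p)^T$ of \eqref{eq:cdde} is then called a \textbf{synchronous SOPS}.
For the whole paper we fix $\alpha\ge0$ and a function $f$ subject to the hypotheses of \cite{LL}, which are as follows.

\begin{ass}\label{ass:main}
The function $f$ belongs to $C^1(\R,\R)$, and:
\begin{itemize}
\item[1.] $\xi f(\xi)<0$ for $\xi\ne0$, and $f'(0)<0$;
\item[2.] $f$ has finite limits $f(+\infty)=-a<0$ and $f(-\infty)=b>0$;
\item[3.] $f'\in L^1(\R)$, and $\xi f'(\xi)\to0$ as $|\xi|\to\infty$.
\end{itemize}
\end{ass}

\begin{theorem}[Xie {\cite[Theorem 1]{Xie}}]\label{thm:xie}
For all $\beta$ greater than some $\beta_0=\beta_0(\alpha,f)>0$, equation \eqref{eq:dde} has exactly one SOPS up to translation of time.
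\end{theorem}

We use this theorem only in order to speak of \emph{the} SOPS $p$ and \emph{the} synchronous SOPS ${\bf p}$.
Every estimate on $p$ that we need is proved below.

\subsection{Statements of main results}

The four theorems of this section are \cite[Theorems 1.5--1.8]{LL}; only the proofs are new.
The first is the main theorem, and the other three concern special families of coupling matrices.

The state of a solution ${\bf x}$ at time $t$ is the function ${\bf x}_t(\theta)={\bf x}(t+\theta)$ in $C([-1,0],\R^n)$, a space that we give the supremum norm.
The orbit of ${\bf p}$ is $\{{\bf p}_t:t\in\R\}$.
We call ${\bf p}$ \textbf{asymptotically stable with an exponential phase} if there exist $N,\gamma>0$ and a neighborhood of the orbit such that each solution starting in this neighborhood satisfies
\[
\norm{{\bf x}_t-{\bf p}_{s+t}}\le Ne^{-\gamma t}\norm{{\bf x}_0-{\bf p}_s},\qquad t\ge0,
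\]
for some $s\ge0$.
We call ${\bf p}$ \textbf{unstable} if some fixed neighborhood of the orbit is left by solutions that start arbitrarily close to the orbit.

\subsubsection{Systems with general coupling}

Set
\begin{equation}\label{eq:nu}
\vr_1=\frac{ae^{-\alpha}}{a+b},\qquad\vr_2=\frac{be^{-\alpha}}{a+b},\qquad
\nus(\lambda)=\frac{(\lambda-\vr_1)(\lambda-\vr_2)}{(1-\vr_1)(1-\vr_2)}.
\end{equation}

\begin{theorem}\label{thm:1}
For each $\delta\in(0,1)$ and each compact $K\subset\CC$ there is $\beta_1=\beta_1(\alpha,f,\delta,K)>\beta_0$ with the following property.
Let $\beta>\beta_1$, and let $G$ be a coupling matrix of any size $n\ge2$ with spectrum $\sigma(G)\subset K$.
\begin{itemize}
\item[(i)] If $1$ is an algebraically simple eigenvalue of $G$ and $|\nus|<1-\delta$ on $\sigma(G)\setminus\{1\}$, then ${\bf p}$ is asymptotically stable with an exponential phase.
\item[(ii)] If $|\nus|>1+\delta$ at some point of $\sigma(G)$, then ${\bf p}$ is unstable.
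\end{itemize}
\end{theorem}

\subsubsection{Weakly coupled systems}

Suppose all rows of an $n\times n$ matrix have the same sum $r$.
List its eigenvalues with algebraic multiplicity and delete one copy of $r$.
We call the remaining $n-1$ numbers its \textbf{transverse eigenvalues}.
In the next two theorems, $H$ is a real $n\times n$ matrix with zero row sums and $n\ge2$ is arbitrary.

\begin{theorem}\label{thm:2}
There is $\beta_2=\beta_2(\alpha,f)\ge\beta_0$, and for each $H$ there is $\eta_H>0$, such that the following hold for $G=I_n+\eta H$ whenever $\beta>\beta_2$ and $|\eta|<\eta_H$.
\begin{itemize}
\item[(i)] If $\eta\Re h<0$ for every transverse eigenvalue $h$ of $H$, then ${\bf p}$ is asymptotically stable with an exponential phase.
\item[(ii)] If $\eta\Re h>0$ for some eigenvalue $h$ of $H$, then ${\bf p}$ is unstable.
\end{itemize}
\end{theorem}

\subsubsection{Near uniformly coupled systems}

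Let $J_n$ be the $n\times n$ matrix with every entry $1/n$.

\begin{theorem}\label{thm:3}
There is $\beta_3=\beta_3(\alpha,f)\ge\beta_0$, and for each $H$ there is $\eta_H>0$, such that the following hold for $G=J_n+\eta H$ whenever $\beta>\beta_3$ and $|\eta|<\eta_H$.
\begin{itemize}
\item[(i)] If $\alpha>0$, then ${\bf p}$ is asymptotically stable with an exponential phase.
\item[(ii)] The same is true if $\alpha=0$ and $\eta\Re h>0$ for every transverse eigenvalue $h$ of $H$.
\item[(iii)] If $\alpha=0$ and $\eta\Re h<0$ for some eigenvalue $h$ of $H$, then ${\bf p}$ is unstable.
\end{itemize}
\end{theorem}

\subsubsection{Doubly nonnegative coupled systems}

Set
\[
r_0=\tfrac12e^{-\alpha},\qquad\Delta=\tfrac14(\vr_1-\vr_2)^2-(1-\vr_1)(1-\vr_2).
\]

\begin{theorem}\label{thm:4}
Let $G$ be an irreducible, positive semidefinite coupling matrix with nonnegative entries.
If $\alpha=0$, let $G$ be positive definite.
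\begin{itemize}
\item[(i)] If $\Delta<0$ and $\beta$ exceeds a threshold $\beta_4(\alpha,f)\ge\beta_0$, then ${\bf p}$ is asymptotically stable with an exponential phase.
\end{itemize}
If instead $\Delta>0$, $0<\delta<\sqrt\Delta$, and $\beta$ exceeds a threshold $\beta_5(\alpha,f,\delta)\ge\beta_0$, then:
\begin{itemize}
\item[(ii)] ${\bf p}$ is asymptotically stable with an exponential phase when $|\lambda-r_0|>\sqrt\Delta+\delta$ for all $\lambda\in\sigma(G)\setminus\{1\}$;
\item[(iii)] ${\bf p}$ is unstable when $|\lambda-r_0|<\sqrt\Delta-\delta$ for some $\lambda\in\sigma(G)$.
\end{itemize}
\end{theorem}

\subsection{Relation to prior work}

The only earlier proof of these theorems known to us is that of \cite{LL}.
It first reduces the linearization of \eqref{eq:cdde} to scalar equations with a complex parameter $\lambda$, following the master stability function method of Pecora and Carroll \cite{PC}.
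We keep this step.
The proof in \cite{LL} then imports Xie's results \cite{Xie} on the convergence of $p/\beta$, of its derivative and of its period.
It identifies the weak limit of the measures $\beta f'(p(t))\,dt$, solves a limiting variational equation in a space of discontinuous functions, and compares solutions for finite $\beta$ with the limiting ones by induction over time intervals.
For Theorems \ref{thm:2}--\ref{thm:4} it also establishes smooth dependence of $p$ on $\beta$ and analyzes adjoint operators.

We dispense with these steps by comparing the monodromy operator with a rank-one operator \emph{at the same value of $\beta$}.
Only the trace of that operator has to converge.
The trace involves two integrals of $\beta f'(p)$, whose limits correspond to the point masses found in \cite[Section 5.1]{LL}, and a factor $e^{-\alpha\omega}$.
That factor need not be computed, because it is determined by the trivial multiplier.
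As a result, crude bounds on $p$ suffice (Lemma \ref{lem:apriori}).
They could be deduced from the asymptotics in \cite{Xie}, but we prove them directly.
The case $\lambda=1$ of our argument also reproves Xie's theorem that $p$ is linearly stable for large $\beta$.

The general principle that nearly piecewise constant feedback makes a period map nearly finite-dimensional is well established.
It underlies the contracting return maps of Walther \cite{Walther} and Vas \cite{Vas}.
It also appears in the asymptotic work of Glyzin, Kolesov and Rozov \cite{GKR1,GKR2} on Hopfield-type networks, where stability of cycles in a ring is studied through the multipliers of auxiliary delay equations.
The spectral perturbation arguments used below are classical \cite{Kato}.

\subsection{Outline}

Section \ref{sec:msf} states the reduction to scalar equations and the asymptotics of their multipliers.
The reduction is proved in Section \ref{sec:msfproof}.
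Section \ref{sec:apriori} contains the bounds on $p$, and Section \ref{sec:limit} the rank-one approximation.
Section \ref{sec:near} treats $\lambda$ near $1$ and $0$, and is not needed for Theorem \ref{thm:1}.
The main results are deduced in Section \ref{sec:mainproofs}.

\subsection{Notation}

Let $\C=C([-1,0],\CC)$ with the supremum norm, and let $\chi\in\C$ be the constant function $1$.
The open disc with center $z$ and radius $r$ is $\ball(z,r)$.
For a bounded operator $A$ we write $\sigma(A)$ for the spectrum and $\rho(A)$ for the spectral radius.
If a circle $\Gamma$ avoids $\sigma(A)$, its Riesz projection is $\frac1{2\pi i}\oint_\Gamma(\zeta-A)^{-1}d\zeta$.
The rank of this projection is the total algebraic multiplicity of the spectrum inside $\Gamma$ \cite[Section III.6]{Kato}.
For compact $A$ and $\mu\ne0$, we let $m_A(\mu)$ be the algebraic multiplicity of $\mu$, which is finite, and is zero if $\mu\notin\sigma(A)$.
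``Simple'' always means algebraically simple.

For nonnegative quantities, $X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $\alpha$ and $f$.
The symbol $o(1)$ refers to $\beta\to\infty$.
We always take $\beta>\max(\beta_0,1)$.

\section{Extended characteristic multipliers}
\label{sec:msf}

\subsection{Background and definitions}

The linearization of \eqref{eq:cdde} along ${\bf p}$ is
\begin{equation}\label{eq:nvar}
\dot{\bf y}(t)=-\alpha{\bf y}(t)+\beta f'(p(t-1))\,G\,{\bf y}(t-1).
\end{equation}
Its \textbf{monodromy operator} is the map ${\bf M}:{\bf y}_0\mapsto{\bf y}_\omega$ on $\C^n$.
As in \cite{LL}, we pass from linear to nonlinear stability by the following textbook result; see \cite[Chapter 10]{Hale} or \cite[Chapter XIV]{DGVW}.

\begin{theorem}[Principle of linearized stability]\label{thm:pls}
If $1$ is a simple eigenvalue of ${\bf M}$ and the rest of $\sigma({\bf M})$ lies in $\ball(0,1)$, then ${\bf p}$ is asymptotically stable with an exponential phase.
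If $\rho({\bf M})>1$, then ${\bf p}$ is unstable.
\end{theorem}

For $\lambda\in\CC$, let $M_\lambda:y_0\mapsto y_\omega$ be the monodromy operator on $\C$ of the scalar equation
\begin{equation}\label{eq:eve}
\dot y(t)=-\alpha y(t)+\lambda\beta f'(p(t-1))\,y(t-1).
\end{equation}
Its nonzero eigenvalues are the \textbf{extended characteristic multipliers} of \cite{LL}.
The operators ${\bf M}$ and $M_\lambda$ are compact because $\omega>1$, and their spectra and multiplicities do not change when $p$ is translated in time \cite[Section XIII.3]{DGVW}.
Differentiating \eqref{eq:dde} shows that $\dot p$ is a nonzero $\omega$-periodic solution of \eqref{eq:eve} with $\lambda=1$.
Hence
\begin{equation}\label{eq:trivial}
1\in\sigma(M_1).
\end{equation}

\subsection{Relation to stability of a synchronous SOPS}

The following is \cite[Theorem 2.2]{LL} with multiplicities recorded.
It is proved in Section \ref{sec:msfproof}.

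\begin{theorem}\label{thm:msf}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $G$, listed with algebraic multiplicity.
Then $m_{\bf M}(\mu)=\sum_{j=1}^nm_{M_{\lambda_j}}(\mu)$ for every $\mu\ne0$.
\end{theorem}

\subsection{Asymptotic characterization}

The central estimate is the next theorem (compare \cite[Theorem 2.3]{LL}), which is proved in Section \ref{sec:limit}.

\begin{theorem}\label{thm:limit}
Let $K\subset\CC$ be compact and let $\delta>0$.
For all $\beta$ above a threshold depending only on $\alpha,f,K,\delta$, and all $\lambda\in K$,
\[
\sigma(M_\lambda)\subset\ball(0,\delta)\cup\ball(\nus(\lambda),\delta).
\]
If moreover $|\nus(\lambda)|\ge2\delta$, then the second disc contains exactly one point of $\sigma(M_\lambda)$, and this point is a simple eigenvalue.
\end{theorem}

\begin{cor}\label{cor:limit}
As $\beta\to\infty$, $\rho(M_\lambda)\to|\nus(\lambda)|$ uniformly on compact subsets of $\CC$.
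For large $\beta$, the eigenvalue $1$ of $M_1$ is simple and the rest of $\sigma(M_1)$ lies in $\ball(0,\frac12)$.
\end{cor}

\begin{proof}
The conclusion of Theorem \ref{thm:limit} implies $\bigl|\rho(M_\lambda)-|\nus(\lambda)|\bigr|\le2\delta$ on $K$.
For the second assertion take $K=\{1\}$ and $\delta=\frac12$, and use \eqref{eq:trivial}.
\end{proof}

We have $\nus(1)=1$, and also $\nus(0)=1$ when $\alpha=0$.
Near these points we need the following supplement (compare \cite[Proposition 6.1]{LL}), proved in Section \ref{sec:near}.

\begin{theorem}\label{thm:near}
Let $\lambda_0=1$, or let $\alpha=0$ and $\lambda_0=0$.
There are $c,\gamma>0$ such that, for every large $\beta$, some holomorphic function $\nu_\beta:\ball(\lambda_0,\gamma)\to\ball(1,\frac12)$ satisfies
\[
\rho(M_\lambda)=|\nu_\beta(\lambda)|,\qquad\nu_\beta(\lambda_0)=1.
\]
On the interval $(\lambda_0-\gamma,\lambda_0+\gamma)$ this function is real, with $\nu_\beta'\ge c$ if $\lambda_0=1$ and $\nu_\beta'\le-c$ if $\lambda_0=0$.
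\end{theorem}

\section{Proof of Theorem \ref{thm:msf}}
\label{sec:msfproof}

\begin{proof}[Proof of Theorem \ref{thm:msf}]
A constant change of basis in $\CC^n$ replaces $G$ in \eqref{eq:nvar} by an upper triangular matrix with diagonal $\lambda_1,\dots,\lambda_n$.
If the components of ${\bf y}_0$ after the $j$th vanish, they remain zero, and $y^j$ solves \eqref{eq:eve} with $\lambda=\lambda_j$.
So ${\bf M}$ becomes an upper triangular matrix of bounded operators with diagonal entries $M_{\lambda_j}$.
For $\zeta\notin\bigcup_j\sigma(M_{\lambda_j})$, back substitution shows that $(\zeta-{\bf M})^{-1}$ exists and has diagonal entries $(\zeta-M_{\lambda_j})^{-1}$.
Integrating over a small circle around $\mu\ne0$, we find that the Riesz projection of ${\bf M}$ has the Riesz projections of the $M_{\lambda_j}$ on its diagonal.
All these projections have finite rank, and the rank of such a projection equals its trace.
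Taking traces gives the result.
\end{proof}

\section{Bounds on the SOPS}
\label{sec:apriori}

Let $Z=\{z_j:j\in\Z\}$ be the set of zeros of $p$, numbered so that $z_{j+2}=z_j+\omega$ and $p>0$ on $(z_0,z_1)$.

\begin{lem}\label{lem:apriori}
There is $\ve=\ve(\alpha,f)\in(0,\frac12)$ such that, for large $\beta$,
\[
1+2\ve\le z_{j+1}-z_j\lesssim1\quad(j\in\Z),\qquad\quad|p(t)|\gtrsim\beta\dist(t,Z)\quad(t\in\R).
\]
\end{lem}

\begin{proof}
Conditions 1 and 2 of Assumption \ref{ass:main} give $\min(|\xi|,1)\lesssim|f(\xi)|\lesssim\min(|\xi|,1)$, which we use without comment.
By variation of constants,
\begin{equation}\label{eq:voc}
p(t)=\beta\int_z^te^{\alpha(s-t)}f(p(s-1))\,ds,\qquad z\in Z,\ t\in\R.
\end{equation}
Let $z<z'$ be consecutive zeros.
Since $p(s-1)$ has constant sign for $s\in(z,z+1)$, and also for $s\in(z+1,z')$, we obtain
\begin{align}
|p(t)|&=\beta\int_z^te^{\alpha(s-t)}|f(p(s-1))|\,ds,&&z\le t\le z+1,\label{eq:up}\\
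|p(t)|&=\beta\int_t^{z'}e^{\alpha(s-t)}|f(p(s-1))|\,ds,&&z+1\le t\le z'.\label{eq:down}
\end{align}
Thus $e^{\alpha t}|p(t)|$ increases on $[z,z+1]$ and $|p|$ decreases on $[z+1,z']$.
It follows that $|p|\lesssim\beta$, hence $|\dot p|\lesssim\beta$ by \eqref{eq:dde}, and that
\begin{equation}\label{eq:unimodal}
|p(t)|\ge e^{-\alpha}\min(|p(t_1)|,|p(t_2)|),\qquad z\le t_1\le t\le t_2\le z'.
\end{equation}
Let $m>0$ be the minimum of the periodic function $|p|$ on $\bigcup_j[z_j-1,z_j-\frac34]$.
Keeping only the first quarter of the interval of integration in \eqref{eq:up} gives
\begin{equation}\label{eq:rise}
|p(t)|\gtrsim\beta\min(m,1)(t-z),\qquad z\le t\le z+1.
\end{equation}

\textbf{Step 1: $m\ge1$ for large $\beta$.}
Suppose $m<1$.
Choose consecutive zeros $z<z'$ and a point $t_*\in[z'-1,z'-\frac34]$ with $|p(t_*)|=m$.

If $t_*\le z+1$, then \eqref{eq:rise} gives $t_*-z\lesssim1/\beta$.
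Also $|p|\le e^\alpha m$ on $[z,t_*]$, which contains $[z,z'-1]$.
Evaluating \eqref{eq:rise} and \eqref{eq:down} at $t=z+1$, we get
\[
\beta m\lesssim|p(z+1)|\lesssim\beta(t_*-z)m\lesssim m.
\]
If $t_*>z+1$, then $|p(z+\frac12)|\gtrsim m$ by \eqref{eq:rise}, so $|p|\gtrsim m$ on $[z+\frac12,t_*]$ by \eqref{eq:unimodal}.
Evaluating \eqref{eq:down} at $t=t_*$ and keeping only $s\in[t_*+\frac12,t_*+\frac34]$, we again get $\beta m\lesssim m$.
In both cases $\beta\lesssim1$, which proves the claim.

\textbf{Step 2: conclusion.}
For large $\beta$, inequality \eqref{eq:rise} now reads $|p(t)|\gtrsim\beta(t-z)$ on $[z,z+1]$.
In particular $|p(z+1)|\gtrsim\beta$.
Since $p(z')=0$ and $|\dot p|\lesssim\beta$, there is $\ve=\ve(\alpha,f)\in(0,\frac12)$ with $z'-z\ge1+2\ve$.

Next, $|p(z+\ve)|\gtrsim1$ and $|p(z'-1)|\ge1$, so $|p|\gtrsim1$ on $[z+\ve,z'-1]$ by \eqref{eq:unimodal}.
The point $s-1$ lies in this interval whenever $t\in[z+1,z']$ and $s$ is in the right half of $[t,z']$.
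Hence \eqref{eq:down} gives $|p(t)|\gtrsim\beta(z'-t)$ on $[z+1,z']$.
Taking $t=z+1$ and recalling that $|p|\lesssim\beta$, we conclude that $z'-z\lesssim1$.
\end{proof}

\section{Limits of the extended characteristic multipliers}
\label{sec:limit}

In this section $\beta$ is large and $\ve$ is the constant of Lemma \ref{lem:apriori}.
The substitution $u(t)=e^{\alpha t}y(t)$ turns \eqref{eq:eve} into
\begin{equation}\label{eq:u}
\dot u(t+1)=\lambda g(t)u(t),\qquad\text{where}\quad g(t)=e^\alpha\beta f'(p(t)).
\end{equation}
Put $\Iset_j=[z_j-\ve,z_j+\ve]$ and $\kappa_j=\int_{\Iset_j}g(t)\,dt$.

\subsection{Concentration of the coefficient}

\begin{lem}\label{lem:mass}
We have $g=o(1)$ uniformly outside $\bigcup_j\Iset_j$.
Moreover $\int_{\Iset_j}|g|\lesssim1$ for every $j$, and $\kappa_0\to-1/\vr_2$ and $\kappa_1\to-1/\vr_1$ as $\beta\to\infty$.
\end{lem}

\begin{proof}
If $\dist(t,Z)\ge\ve$, then $|p(t)|\gtrsim\beta$ by Lemma \ref{lem:apriori}.
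Hence $|g(t)|\lesssim|p(t)f'(p(t))|=o(1)$, uniformly in such $t$.

For $t\in\Iset_0$ we have $t-1\in[z_{-1}+\ve,z_0-\ve]$, where $p$ is negative and $|p|\gtrsim\beta$.
So $f(p(t-1))=b+o(1)$, and \eqref{eq:voc} and \eqref{eq:dde} yield
\[
\dot p(t)/\beta=be^{-\alpha(t-z_0)}+o(1)\qquad\text{uniformly on }\Iset_0.
\]
In particular $\dot p\gtrsim\beta$ on $\Iset_0$, and we may substitute $\xi=p(t)$, with inverse $t(\xi)$.
This gives $\int_{\Iset_0}|g|\lesssim\int_\R|f'|$ and
\[
\kappa_0=e^\alpha\int_{p(\Iset_0)}f'(\xi)\,\frac{\beta}{\dot p(t(\xi))}\,d\xi.
\]
Each fixed $\xi$ lies in $p(\Iset_0)$ for large $\beta$, and then $|t(\xi)-z_0|\lesssim|\xi|/\beta$.
The uniformly bounded factor $\beta/\dot p(t(\xi))$ therefore tends to $1/b$.
By dominated convergence, $\kappa_0\to-e^\alpha(a+b)/b=-1/\vr_2$.

For $\Iset_1$, replace $p$ by $-p$ and $f(\xi)$ by $-f(-\xi)$.
This preserves $g$ and exchanges $a$ with $b$.
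The remaining intervals are covered by periodicity.
\end{proof}

\subsection{Approximation by operators of rank one}

\begin{lem}\label{lem:rankone}
Let $K\subset\CC$ be compact, and translate $p$ so that $z_0=-1+\ve$.
For $\lambda\in K$, the operator $M_\lambda$ is similar to an operator of the form $\ell(\cdot)\chi+E$, where $\ell$ is a linear functional on $\C$ and
\begin{equation}\label{eq:tau}
\ell(\chi)=\tau_\beta(\lambda):=e^{-\alpha\omega}(1+\lambda\kappa_0)(1+\lambda\kappa_1).
\end{equation}
As $\beta\to\infty$, $\norm\ell$ stays bounded and $\norm E\to0$, both uniformly in $\lambda\in K$.
\end{lem}

\begin{proof}
Put $s_j=z_j-\ve$, so that $s_0=-1$ and $s_2=\omega-1$.
For $j=0,1$, let $T_j:u_{s_j+1}\mapsto u_{s_{j+1}+1}$ be the solution operator of \eqref{eq:u}.
Multiplication by $e^{\alpha\theta}$ conjugates $M_\lambda$ to $e^{-\alpha\omega}T_1T_0$.

The initial state $\psi=u_{s_j+1}$ prescribes $u$ on $[s_j,s_j+1]$, and
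\begin{equation}\label{eq:integral}
u(t+1)=\psi(0)+\lambda\int_{s_j}^tg(s)u(s)\,ds,\qquad t\ge s_j.
\end{equation}
By Lemmas \ref{lem:apriori} and \ref{lem:mass}, $\int_{s_j}^{s_{j+1}}|g|\lesssim1$.
Gronwall's inequality therefore gives $|u|\le C\norm\psi$ on $[s_j,s_{j+1}]$, with $C=C(\alpha,f,K)$.

The function $T_j\psi$ consists of the values \eqref{eq:integral} for $t\in[s_{j+1}-1,s_{j+1}]$.
Because $z_{j+1}-z_j\ge1+2\ve$, each such $t$ lies in $[z_j+\ve,z_{j+1}-\ve]$.
The range of integration is thus the whole of $\Iset_j$, followed by an interval of bounded length on which $g=o(1)$.
Since $\Iset_j\subset[s_j,s_j+1]$, it follows that
\[
\norm{T_j\psi-\ell_j(\psi)\chi}\le o(1)\norm\psi,\qquad\text{where}\quad
\ell_j(\psi)=\psi(0)+\lambda\int_{\Iset_j}g(s)\psi(s-s_j-1)\,ds,
\]
uniformly in $\psi$ and in $\lambda\in K$.
The norms $\norm{\ell_j}$ are bounded by Lemma \ref{lem:mass}, and $\ell_j(\chi)=1+\lambda\kappa_j$.
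As $e^{-\alpha\omega}\le1$, composing the two approximations proves the lemma with $\ell=e^{-\alpha\omega}\ell_1(\chi)\ell_0$.
\end{proof}

\begin{remark}
It matters that $\ell$ is allowed to depend on $\beta$, since absolutely continuous measures cannot approach a point mass in total variation.
For this reason the operator-norm convergence asserted in \cite[Proposition 5.8]{LL} does not hold as stated.
For $\lambda\notin\{0,\vr_1\}$, the limit operator there involves the value of $\psi$ at an interior point of $[-1,0]$.
Bumps of height one shrinking to that point have a fixed nonzero image under the limit operator, whereas for each finite $\beta$ their images tend to zero.
Our argument uses no limit operator.
\end{remark}

We also need a standard perturbation fact, with uniform constants.

\begin{lem}\label{lem:spectral}
Let $N,\delta>0$.
Let $R=\ell(\cdot)\chi$ with $\norm\ell\le N$, put $\tau=\ell(\chi)$, and let $E$ be an operator on $\C$ with $\norm E<\delta^2/(\delta+N)$.
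Then $\sigma(R+E)\subset\ball(0,\delta)\cup\ball(\tau,\delta)$.
If $|\tau|\ge2\delta$, the part of the spectrum in $\ball(\tau,\delta)$ consists of one simple eigenvalue.
\end{lem}

\begin{proof}
Since $R^2=\tau R$, for $\zeta$ outside the two discs we have
\[
(\zeta-R)^{-1}=\frac1\zeta+\frac{R}{\zeta(\zeta-\tau)},\qquad\norm{(\zeta-R)^{-1}}\le\frac{\delta+N}{\delta^2}.
\]
By the Neumann series, $\zeta-R-tE$ is invertible for all such $\zeta$ and all $t\in[0,1]$.
This proves the inclusion.
If $|\tau|\ge2\delta$, the circle $|\zeta-\tau|=\delta$ lies outside both open discs.
The Riesz projection of $R+tE$ for this circle is norm continuous in $t$, so its rank is constant.
At $t=0$ it equals $R/\tau$, which has rank one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Apply Lemmas \ref{lem:rankone} and \ref{lem:spectral} first at $\lambda=1$.
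They show that, for each $\delta'\in(0,1)$ and all large $\beta$, the spectrum of $M_1$ lies in $\ball(0,\delta')\cup\ball(\tau_\beta(1),\delta')$.
Since $1\in\sigma(M_1)$, this forces $\tau_\beta(1)\to1$.
By \eqref{eq:tau} and Lemma \ref{lem:mass},
\[
\tau_\beta(\lambda)=\tau_\beta(1)\,\frac{(1+\lambda\kappa_0)(1+\lambda\kappa_1)}{(1+\kappa_0)(1+\kappa_1)}
\longrightarrow\frac{(1-\lambda/\vr_2)(1-\lambda/\vr_1)}{(1-1/\vr_2)(1-1/\vr_1)}=\nus(\lambda)
\]
uniformly on $K$.

Now apply the two lemmas on $K$ with radius $\delta/2$, taking $\beta$ so large that also $|\tau_\beta-\nus|<\delta/2$ on $K$.
Then $\ball(\tau_\beta(\lambda),\delta/2)\subset\ball(\nus(\lambda),\delta)$, which gives the first assertion.
If $|\nus(\lambda)|\ge2\delta$, then $|\tau_\beta(\lambda)|\ge\delta$ and $\ball(\nus(\lambda),\delta)$ is disjoint from $\ball(0,\delta/2)$, which gives the second.
\end{proof}

\section{Extended characteristic multipliers for $\lambda$ near 1 and 0}
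\label{sec:near}

\begin{proof}[Proof of Theorem \ref{thm:near}]
By \eqref{eq:nu}, $\nus(\lambda_0)=1$ and $\nus'(0)<0<\nus'(1)$.
Choose $\gamma>0$ so that $|\nus-1|\le\frac14$ and $\nus'\ne0$ on the closure $K$ of $\ball(\lambda_0,2\gamma)$.
By Theorem \ref{thm:limit} with $\delta=\frac14$, for large $\beta$ and $\lambda\in K$ the spectrum of $M_\lambda$ consists of a simple eigenvalue $\nu_\beta(\lambda)\in\ball(1,\frac12)$ and a subset of $\ball(0,\frac14)$.
Thus $\rho(M_\lambda)=|\nu_\beta(\lambda)|$.
The same theorem with smaller $\delta$ shows that $\nu_\beta\to\nus$ uniformly on $K$.

For real $\lambda$ the spectrum is invariant under complex conjugation, so $\nu_\beta(\lambda)$ is real.
We have $\nu_\beta(\lambda_0)=1$: for $\lambda_0=1$ this follows from \eqref{eq:trivial}, and for $\alpha=\lambda_0=0$ it holds because constants solve \eqref{eq:eve}.

Solving \eqref{eq:eve} on successive unit intervals shows that $M_\lambda$ is a polynomial in $\lambda$ with bounded operators as coefficients.
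Its rank-one Riesz projection $P_\lambda$ for the circle $|\zeta-1|=\frac12$ is therefore holomorphic on $\ball(\lambda_0,2\gamma)$.
Since $M_\lambda P_\lambda=\nu_\beta(\lambda)P_\lambda$, so is $\nu_\beta$.
By Cauchy's estimate, $\nu_\beta'\to\nus'$ uniformly on $\ball(\lambda_0,\gamma)$, and the bound on $\nu_\beta'$ follows with $c=\frac12\min_K|\nus'|$.
\end{proof}

\section{Proofs of main results}
\label{sec:mainproofs}

Combine Theorems \ref{thm:pls} and \ref{thm:msf} with the second assertion of Corollary \ref{cor:limit}.
For $\beta$ above a threshold depending only on $\alpha$ and $f$, and for every coupling matrix $G$, we obtain two tests.
\begin{itemize}
\item[(S)] If $\rho(M_\lambda)<1$ for every transverse eigenvalue $\lambda$ of $G$, then ${\bf p}$ is asymptotically stable with an exponential phase.
\item[(U)] If $\rho(M_\lambda)>1$ for some $\lambda\in\sigma(G)$, then ${\bf p}$ is unstable.
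\end{itemize}
All thresholds below are taken larger than this one.

\subsection{Proof of Theorem \ref{thm:1}}

By Corollary \ref{cor:limit} we can choose $\beta_1=\beta_1(\alpha,f,\delta,K)$ so that $\bigl|\rho(M_\lambda)-|\nus(\lambda)|\bigr|<\delta$ for all $\lambda\in K$ and $\beta>\beta_1$.
In case (i), each transverse eigenvalue $\lambda$ lies in $\sigma(G)\setminus\{1\}$, so $\rho(M_\lambda)<1$ and (S) applies.
In case (ii), $\rho(M_\lambda)>1$ for some $\lambda\in\sigma(G)$, and (U) applies.\qed

\subsection{Proof of Theorem \ref{thm:2}}

In the setting of Theorem \ref{thm:near}, for fixed $h\in\CC$ and real $\eta\to0$,
\begin{equation}\label{eq:expansion}
\rho(M_{\lambda_0+\eta h})=|\nu_\beta(\lambda_0+\eta h)|=1+\nu_\beta'(\lambda_0)\,\eta\Re h+O(\eta^2).
\end{equation}
The error term is uniform in $\beta$ by Cauchy's estimate, because $|\nu_\beta|<\frac32$ on $\ball(\lambda_0,\gamma)$.
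The transverse eigenvalues of $I_n+\eta H$ are the numbers $1+\eta h$, where $h$ runs over the finitely many transverse eigenvalues of $H$.
Since $\nu_\beta'(1)\ge c$, the theorem follows from \eqref{eq:expansion}, (S) and (U).\qed

\subsection{Proof of Theorem \ref{thm:3}}

The transverse eigenvalues of a matrix with constant row sums are the eigenvalues of the map it induces on $\CC^n/\CC(1,\dots,1)^T$.
The map induced by $J_n$ is zero.
So the transverse eigenvalues of $J_n+\eta H$ are the numbers $\eta h$, with $h$ a transverse eigenvalue of $H$.

If $\alpha>0$, then $\vr_1+\vr_2<1$, and hence $0<\nus(0)<1$.
By Corollary \ref{cor:limit}, $\rho(M_\lambda)<1$ on a fixed disc around $0$ for all large $\beta$, and (S) gives (i).
If $\alpha=0$, then $\nu_\beta'(0)\le-c$, and (ii) and (iii) follow from \eqref{eq:expansion}, (S) and (U).\qed

\subsection{Proof of Theorem \ref{thm:4}}

By the Perron--Frobenius theorem, $\rho(G)=1$ is a simple eigenvalue of $G$.
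The transverse eigenvalues therefore lie in $[0,1)$, and in $(0,1)$ if $\alpha=0$.
Theorem \ref{thm:near} provides $\gamma\in(0,\frac12)$ such that, for all large $\beta$, we have $\rho(M_r)<1$ for $r\in(1-\gamma,1)$, and also for $r\in(0,\gamma)$ if $\alpha=0$.
For stability it remains to consider $K=[0,1-\gamma]$ if $\alpha>0$, and $K=[\gamma,1-\gamma]$ if $\alpha=0$.
From \eqref{eq:nu},
\[
1-\nus(r)=\frac{(1-r)(1+r-e^{-\alpha})}{(1-\vr_1)(1-\vr_2)},\qquad
1+\nus(r)=\frac{(r-r_0)^2-\Delta}{(1-\vr_1)(1-\vr_2)}.
\]
If $\Delta<0$, these identities give $|\nus|<1$ on $K$.
If $\Delta>0$, they give $|\nus|<1$ on $\{r\in K:|r-r_0|\ge\sqrt\Delta+\delta\}$ and $|\nus|>1$ on $\{r\in\R:|r-r_0|\le\sqrt\Delta-\delta\}$.
These three sets are compact and do not depend on $G$.
By Corollary \ref{cor:limit}, the same strict inequalities hold on them for $\rho(M_r)$ once $\beta$ is large.
Now (S) gives (i) and (ii), and (U) gives (iii).\qed

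\end{document}
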